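\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\mt}{\mathsf t}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\TOP}{\mathrm{TOP}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\tr}{tr}
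\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Tors}{Tors}

\title[Symplectic fermion invariants in closed form]{Link and manifold invariants\\ for symplectic fermions in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the renormalised Lyubashenko invariant of every coloured link in every closed three-manifold for the category of $N$ pairs of symplectic fermions, for all tensor ideals and all modified traces. It is a sum over the mod $2$ cohomology classes of the link complement. The zero class contributes a term governed by first homology and one self-linking number. Every other class contributes the $N$th power of a Reidemeister torsion, times a root of unity given by the signature defect of a double branched cover. This extends the computations of Berger, Gainutdinov and Runkel for torus knots and lens spaces.

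We then decide which objects are separated by a class of intermediate ideals containing their pullback ideals. For graded modules, and for all modules in codimension two, the link invariants see exactly the symplectic part of the support cycle. Examples show that these hypotheses cannot be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Modified traces \cite{GPT,GKP1} allow one to extract topological information from objects of quantum dimension zero. Combined with Lyubashenko's surgery construction \cite{Ly}, they give the renormalised Lyubashenko invariant $L'_\mt(M,T)$ of \cite{DGGPR}. Here $T$ is a ribbon graph in a closed three-manifold $M$, and $\mt$ is a modified trace on a tensor ideal $\cI$.

Berger, Gainutdinov and Runkel \cite{BGR} studied this invariant for symplectic fermions. They treated framed unknots, Hopf links, $(2,m)$-torus knots, and lens spaces containing a specific loop. They used three ideals: the whole category, the projective ideal, and one intermediate ideal at $N=2$. With the last they separated a continuum of indecomposable modules with equal composition factors.

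\medskip

This paper has two aims:
\begin{enumerate}
\item[(a)] to give a closed formula for all manifolds, links, colours, ideals and traces;
\item[(b)] to find out exactly what the intermediate ideals detect about an object.
\end{enumerate}
Throughout,
\[
\cC~:~\text{the finite-dimensional modules over the quasi-Hopf algebra }\sQ(N,\beta)
\]
of \cite{FGR}, where $N\ge1$ and $\beta^4=(-1)^N$.

\subsection{Invariants of links in three-manifolds}

Let $T=T_1\cup\dots\cup T_n$ be a framed link in $M$. Each $T_i$ carries a colour $Y_i$ and a coupon $g_i\in\End(Y_i)$, and $Y_1\in\cI$. Theorem~\ref{thm:main} states that
\[
L'_\mt(M,T)=\mt_{Y_1}(g_1z)\prod_{i\ge2}d_i(0)
+\frac\kappa2\sum_{0\ne\omega\in H^1(M\setminus T;\Z_2)}\beta^{-\rho(\omega)}\,\tau(\omega)^N\prod_{i\ge1}d_i(\omega)\ .
\]
Here $z$ is an explicit central element, $\tau$ is a Reidemeister torsion, $\rho$ is a signature defect, and the $d_i$ are signed counts of composition factors. The constant $\kappa$ is the normalisation of $\mt$ on projectives. It vanishes unless $\cI$ is the projective ideal.

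Thus no other ideal detects knotting, while the projective ideal sees determinants and signatures of links. The formula proves the two torus knot entries of \cite[Table~1]{BGR} which were interpolated there from computer calculations. Its simplest case, $\cI=\cC$, contains the identity $\operatorname{Lyu}(M)=|H_1(M)|^N$ conjectured in \cite{BGR}.

\subsection{Objects seen by intermediate ideals}

A module in the even part of $\cC$ has a support cycle, an integral combination of cones in a symplectic vector space of dimension $2N$. We consider ideals defined by support conditions of pure even codimension $c$. These include all intermediate pullback ideals from the quasi-Hopf subalgebras in \cite[Sec.~5.3]{BGR}.

Theorem~\ref{thm:detect} shows that framed unknots recover the multiplicity of every generically symplectic component of the cycle. Central coupons recover the remaining multiplicities. If $c=2$, or if the modules are graded, no link in any manifold sees more, whichever trace is used. The modules $P_\mu$ of \cite{BGR} correspond to lines in $\mathbb P^3$. Already at $N=2$, curves of higher degree give families of arbitrarily large dimension which are separated by a single knot invariant (Corollary~\ref{cor:curves}).

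It is natural to hope for this description without hypotheses. Examples~\ref{ex:ungraded} and~\ref{ex:quadric} show that it is then false. We do not treat coupons of valence greater than two.

\subsection{Earlier work and detailed computations}

Kerler \cite{Ke} related the Hennings theory of an exterior algebra on two generators to homology. Our term for $\omega=0$ is a computation of that kind. Reidemeister torsion arises from unrolled quantum $sl(2)$ at a fourth root of unity in \cite{BCGP}, and from $\mathfrak{psl}(1|1)$ Chern--Simons theory in \cite{Mi}. Cohomological decompositions for restricted quantum $sl(2)$ appear in \cite{BD}. Sliding handles until all surgery components have semisimple degree is an idea from \cite{CGP}. Related lens space computations are in \cite{BJK}. The residues we use are modelled on the Kapustin--Li formula, see \cite{Mu}. For bounded complexes, their relation to cycles has an analytic counterpart in \cite{LW}.

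Sections~\ref{sec:setup}--\ref{sec:objects} contain the setting, the two theorems and examples. The proofs of the theorems occupy Sections~\ref{sec:odd}--\ref{sec:residues}.

\medskip
\noindent\textbf{Conventions.}
We work over $\C$. Manifolds and links are oriented, and $M$ is closed and connected. Tensor ideals are non-zero. The right-handed trefoil has signature $-2$.

\section{Symplectic fermions, tensor ideals and modified traces}\label{sec:setup}

\subsection{The category}

The algebra $\sQ=\sQ(N,\beta)$ has generators $K$ and $f_j^\pm$, $1\le j\le N$. The central idempotents $e_0,e_1=\frac12(1\pm K^2)$ give a $\Z_2$-grading $\cC=\cC_0\oplus\cC_1$. Let $\fh$ be the span of the $f_j^\pm$, with symplectic form $(f_j^+,f_k^-)=\delta_{jk}$. Let $G=\bigwedge\fh$, identified with the subalgebra of $e_0\sQ$ generated by $e_0\fh$. Put
\[
\Omega=\sum_jf_j^+f_j^-\in G\ ,\qquad \TOP=\prod_jf_j^+f_j^-\in G\ .
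\]
Write $\int z$ for the coefficient of $\TOP$ in $z\in G$. The even part $G^{\rm ev}$ is central in $\sQ$ and acts by zero on $\cC_1$.

We quote the following from \cite[Secs.~5.1, 5.2, 6.1]{BGR}.

\begin{enumerate}
\item[(Q1)] $\cC_0$ is the category of $G$-supermodules, with $\fh$ odd and primitive and with parity $K$. Its categorical trace is the supertrace. The braiding is the super flip composed with $\exp(-2\sum_jf_j^-\otimes f_j^+)$, and the twist is $\exp(2\Omega)$.

\item[(Q2)] The simple objects are $X_a^\pm\in\cC_a$, with $X_0^+=\one$. The odd line $X_0^-$ has dimension $-1$, trivial twist, and double braiding $(-1)^a$ with objects of $\cC_a$. All objects of $\cC_1$ are projective. The twist on $X_1^+$ is $\beta^{-1}$, and $X_1^-=X_0^-\otimes X_1^+$. The projective covers of $X_0^\pm$ are $P_0^+=G\cong X_1^+\otimes X_1^+$ and $P_0^-=X_0^-\otimes G$.

\item[(Q3)] Up to a scalar, $\Proj(\cC)$ has a unique modified trace $\mt^P$. We normalise it by
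\[
\mt^P_{X_1^\pm}(\id)=\pm2^{-N-1}\ ,\qquad \mt^P_{P_0^\pm}(z)=\pm2^{-N-1}\beta^{-2}\textstyle\int z\quad(z\in G^{\rm ev})\ .
\]

\item[(Q4)] The coend is $\cL=\sQ^*$. Its integral is $\Lambda=\Lambda_0+\Lambda_1$, where $\Lambda_a=\Lambda(e_a\,\cdot)$. For $z\in G$,
\[
\Lambda_0(z)=2^{-N}\beta^{-2}\textstyle\int z\ ,\qquad\Lambda_0(Kz)=0\ ,\qquad
\Lambda_1=2^{-N-1}\big(\chi_{X_1^+}-\chi_{X_1^-}\big)\ .
\]
Here $\chi_U\colon\one\to\cL$ is the internal character of $U$.
\end{enumerate}
For the last equality, note that $\chi_{X_1^\pm}=\pm2^{N+1}\Lambda(e_1^\pm\,\cdot)$ for central idempotents with $e_1^++e_1^-=e_1$, by \cite[Secs.~5.2.2, 7.1]{BGR}.

Let $L\subset S^3$ be a surgery link for $M$, with linking matrix $B$. In the above normalisation the invariant is
\begin{equation}\label{eq:def}
L'_\mt(M,T)=\beta^{2\sigma(B)}F'_\mt(L\cup T)\ ,
\end{equation}
see \cite[Thm.~3.8]{DGGPR} and \cite[Secs.~3.2, 3.3]{BGR}. To compute $F'_\mt$, one evaluates each component of $L$ on $\Lambda$, cuts any one edge coloured in $\cI$, and applies $\mt$. A component of $L$ can be evaluated on any other morphism $\one\to\cL$ as well. The choice $\chi_U$ amounts to colouring it by $U$.

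\subsection{Three general properties}

Every ideal contains $\Proj(\cC)$. For a modified trace $\mt$ we define $\kappa\in\C$ by $\mt|_{\Proj(\cC)}=\kappa\,\mt^P$. The next statement is a form of Tate duality. It extends \cite[Prop.~5.9]{BGR}.

\begin{proposition}\label{prop:vanish}
In $\cC$ or in $\cC_0$, a modified trace on an ideal containing a non-projective object vanishes on all projectives.
\end{proposition}

\begin{proof}
Suppose that $\mt$ is non-zero on projectives. Both categories are unimodular. So the pairings $\cC(Y,P)\times\cC(P,Y)\to\C$ given by $\mt_P$ are non-degenerate for $P$ projective and $Y$ arbitrary \cite[Cor.~5.6]{GKP2}.

Let $Y$ be in the ideal. Choose an epimorphism $\pi\colon P\to Y$ and a monomorphism $\iota\colon Y\to P'$ with $P,P'$ projective. The functional $h\mapsto\mt_P(h\pi)=\mt_Y(\pi h)$ on $\cC(Y,P)$ vanishes whenever $\iota\pi h=0$. Hence there is $r\colon P'\to Y$ such that
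\[
\mt_P(h\pi)=\mt_{P'}(\iota\pi hr)=\mt_P(hr\iota\pi)\qquad\text{for all }h\ .
\]
This gives $\pi=r\iota\pi$. So $r\iota=\id_Y$, and $Y$ is projective.
\end{proof}

\begin{corollary}\label{cor:extend}
Let $\cI_0$ be an ideal of $\cC_0$ which is closed under direct sums and contains a non-projective object. Then $\cI_0\oplus\cC_1$ is an ideal of $\cC$. Its modified traces are the extensions by zero of those on $\cI_0$.
\end{corollary}

\begin{proof}
Since $\cC_1$ consists of projectives, $\cI_0\oplus\cC_1$ is an ideal, and every trace on it vanishes on $\cC_1$. For the converse, it remains to check the partial trace property for $g\in\End(Y\otimes Y')$ with $Y$ or $Y'$ in $\cC_1$. Both $g$ and its partial trace factor through projectives, so both sides are zero.
\end{proof}

For $g\in\End(Y)$ and $U$ simple with projective cover $P_U$, let $\tr(g|U)$ be the trace of $g$ on $\cC(P_U,Y)$. For $g=\id$ this is the multiplicity $[Y:U]$. The following is a variant of \cite[Prop.~2.14]{BGR}.

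\begin{lemma}\label{lem:factors}
When computing $F'_\mt$, an uncut loop with colour $Y$ and coupon $g$ can be replaced by the sum over simple $U$ of $\tr(g|U)$ times the same loop coloured by $U$.
\end{lemma}

\begin{proof}
By dinaturality, the loop enters only through a morphism $\one\to\cL=\sQ^*$. This morphism is the function $h\mapsto\tr_Y(hxg)$, for a fixed $x\in\sQ$ coming from the coevaluation. Computing in a $g$-stable composition series shows that it equals $\sum_U\tr(g|U)\chi_U$.
\end{proof}

\section{Invariants of coloured links in closed 3-manifolds}\label{sec:manifolds}

\subsection{Classical data}

Let $T=T_1\cup\dots\cup T_n\subset M$ be a framed link, with meridians $\mathsf m_i$ and framing curves $\mathsf l_i$. For $\omega\in H^1(M\setminus T;\Z_2)$, let $T_\omega$ be the union of those $T_i$ with $\omega(\mathsf m_i)=1$. Then $\omega$ extends to $M\setminus T_\omega$. It defines a local system $\Z_\omega$ with monodromy $(-1)^\omega$, and a double cover of $M$ branched along $T_\omega$.

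For $\omega\ne0$ put
\[
\tau(\omega)=\prod_k\big|H_k(M\setminus T_\omega;\Z_\omega)\big|^{(-1)^{k+1}}
\]
if these groups are finite, and $\tau(\omega)=0$ otherwise. This is the absolute value of the Reidemeister torsion.

Next choose a compact four-manifold $W$ with $\partial W=M$, a surface $\Sigma\subset W$ with $\partial\Sigma=T_\omega$, and a double cover $\widetilde W\to W$ branched along $\Sigma$ which extends the given one. Such data are constructed in Lemma~\ref{lem:classical}. Put
\[
\rho(\omega)=2\sigma(\widetilde W)-4\sigma(W)+\Sigma\cdot\Sigma\ \in\Z\ ,
\]
where the self-intersection is taken relative to the framing of $T_\omega$. For closed $W$ this expression vanishes by Hirzebruch's signature formula \cite{Hi}. By Novikov additivity, $\rho(\omega)$ is therefore independent of the choices. It is an invariant of Casson--Gordon type, cf.\ \cite{CG,Gi}.

Finally define $z(M,T_1)\in G^{\rm ev}$ by
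\[
z(M,T_1)=\begin{cases}
|H_1(M)|^N\exp(2\lambda\Omega)&;\ b_1(M)=0\ ,\\
\beta^2\big(2k^2\,|\Tors H_1(M)|\big)^N\,\TOP&;\ b_1(M)=1\ ,\\
0&;\ b_1(M)\ge2\ .
\end{cases}
\]
Here $\lambda=\operatorname{lk}_M(T_1,\mathsf l_1)\in\mathbb Q$, and $k$ is the class of $T_1$ in $H_1(M)/\Tors\cong\Z$.

\subsection{The formula}

Give $T_i$ a colour $Y_i\in\cC$ and a coupon $g_i\in\End(Y_i)$. Set
\[
d_i(\omega)=\tr(g_i|X_a^+)-(-1)^{\omega(\mathsf l_i)}\tr(g_i|X_a^-)\ ,\qquad\text{where }a=\omega(\mathsf m_i)\ .
\]

\begin{theorem}\label{thm:main}
Let $\mt$ be a modified trace on a tensor ideal $\cI\subset\cC$, and let $Y_1\in\cI$. Then
\[
L'_\mt(M,T)=\mt_{Y_1}\big(g_1\,z(M,T_1)\big)\prod_{i=2}^nd_i(0)
+\frac\kappa2\sum_{\omega\ne0}\beta^{-\rho(\omega)}\,\tau(\omega)^N\prod_{i=1}^nd_i(\omega)\ ,
\]
where $\omega$ runs over the non-zero classes in $H^1(M\setminus T;\Z_2)$.
\end{theorem}

The proof is given in Sections~\ref{sec:odd} and~\ref{sec:surgery}.

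\begin{corollary}\label{cor:nonproj}
If $\cI\ne\Proj(\cC)$, then $L'_\mt(M,T)=0$ for $b_1(M)>0$. For $b_1(M)=0$,
\[
L'_\mt(M,T)=|H_1(M)|^N\;\mt_{Y_1}\big(g_1e_0\exp(2\lambda\Omega)\big)\prod_{i=2}^nd_i(0)\ .
\]
In particular, Lyubashenko's invariant is $|H_1(M)|^N$ if $H_1(M)$ is finite, and zero otherwise.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:vanish}, $\kappa=0$. An element not killed by $\TOP$ generates a free $G$-module, which is injective. So $\TOP$ acts non-trivially only on free summands, and $\mt_{Y_1}(g_1\TOP)=0$. For the last claim, take $\cI=\cC$ with the categorical trace, and an unknot coloured by $\one$.
\end{proof}

\subsection{Examples}

\subsubsection*{Knots in $S^3$}
Let $J$ be a knot with framing $m$, and let $\mt=\mt^P$. The colours $P_0^\pm$ and $X_1^\pm$ give, respectively,
\[
\pm\tfrac12\,m^N\beta^{-2}\qquad\text{and}\qquad(\pm1)^{m+1}\,2^{-N-1}\det(J)^N\beta^{-m-2\sigma(J)}\ .
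\]
The $(2,m)$-torus knot has $\det J=|m|$ and $\sigma(J)=\operatorname{sgn}(m)-m$. For it the second value is $2^{-N-1}m^N\beta^{m-2}$. These are the two interpolated entries of \cite[Table~1]{BGR}.

\subsubsection*{Lens spaces}
The loop in $\mathfrak L(p,q)$ used in \cite[Sec.~3.4]{BGR} has $\lambda=-q/p$. So $z=\prod_j(p-2qf_j^+f_j^-)$. For the colour $P_0^\pm$ we obtain $\pm\frac12\beta^2q^N$ if $p$ is odd. If $p$ is even, the non-zero class $\omega\in H^1(M;\Z_2)$ has $\tau=\frac14$ and $d_1=4^N$, and it adds $\frac12\beta^{-\rho(\omega)}$. This identifies the constant which is defined recursively in \cite[Thm.~7.9]{BGR}. For the module $P_\mu$ and the pullback trace of \cite{BGR}, we recover the value $-2pq(1+\det\mu)$.

\subsubsection*{Surgery on a knot}
Let $M$ be obtained by $p$-surgery on a knot $J$, with $p>0$ even. Let $T$ be a zero-framed meridian coloured by $P_0^\pm$. Using Lemma~\ref{lem:classical},
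\[
L'_{\mt^P}(M,T)=\pm\tfrac12\beta^2+\tfrac12\beta^{2-p}\Delta_J(-1)^N\ ,
\]
where $\Delta_J$ is the Conway-normalised Alexander polynomial. So the invariant is not determined by homology and linking numbers.

\section{Objects distinguished by intermediate ideals}\label{sec:objects}

\subsection{Supports and cycles}

Let $S=\C[\fh]$, and let $x_a$ be the coordinates for a basis $f_a$ of $\fh$. To $Y\in\cC_0$ we associate
\[
\cK(Y)=(S\otimes Y,\,D)\ ,\qquad D=\sum_ax_af_a\ .
\]
This is a $2$-periodic complex, graded by the parity of $Y$. The functor $\cK$ preserves tensor products and duals. The support of the cohomology of $\cK(Y)$ is a closed cone $\supp Y\subset\fh$.

Over a regular ring, an acyclic $2$-periodic complex of finite free modules is contractible, since its kernels are arbitrarily high syzygies. It follows that $\supp(Y\otimes Y')\subset\supp Y$. It also follows that $\supp Y$ is the set of $v\in\fh$ for which the complex $(Y,v)$ is not exact. This is the rank variety of \cite{AAH}. By \cite[Sec.~3]{AAH}, $Y$ is free over $\bigwedge V$, for a subspace $V\subset\fh$, iff $\supp Y\cap V\subset\{0\}$.

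Fix an even number $c$ with $0<c<2N$. Let $\Phi$ be a non-empty family of closed cones, stable under finite unions and passage to closed subcones. We say that $\Phi$ has \emph{pure codimension $c$} if each member lies in a member which is a complete intersection of codimension $c$. We then put
\[
\cI_\Phi=\{Y\in\cC\mid\supp(e_0Y)\in\Phi\}\ .
\]
This is a proper ideal. It contains the non-projective module $\bigwedge(\fh/\C v)$ whenever $v\neq0$ lies in a member of $\Phi$. There are two main examples.
\begin{itemize}
\item All cones of codimension at least $c$. We denote the ideal by $\cI^c$.
\item All cones meeting a fixed $c$-dimensional subspace $V$ only in $0$. To check purity, choose $c$ homogeneous equations of the cone which restrict to a system of parameters on $V$. We denote the ideal by $\cI_V$. The intermediate pullback ideals from the unimodular quasi-Hopf subalgebras in \cite[Sec.~5.3]{BGR} are of this form.
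\end{itemize}

Let $Y\in\cI_\Phi\cap\cC_0$, and let $\Gamma\in\Phi$ be irreducible of codimension $c$. At the generic point of $\Gamma$, the cohomology of $\cK(Y)$ has finite length. Let $m_\Gamma(Y)$ be the length of its even part minus the length of its odd part. The \emph{support cycle} is the finite sum
\[
\cyc(Y)=\sum_\Gamma m_\Gamma(Y)\,\Gamma\ .
\]
Call $\Gamma$ \emph{symplectic} if the symplectic form is non-degenerate on its general tangent space. Let $\cyc_s(Y)$ be the part of the sum over symplectic $\Gamma$. Call $Y$ \emph{gradable} if its parity can be refined to a $\Z$-grading in which $\fh$ has degree one.

\subsection{What the invariants detect}

We call $Y,Y'\in\cI_\Phi\cap\cC_0$ \emph{indistinguishable} if the following holds for all modified traces on $\cI_\Phi$ and all pairs $(M,T)$ as in Section~\ref{sec:manifolds}: replacing the colour $Y$ of a component without coupon by $Y'$ does not change $L'_\mt(M,T)$. We call them \emph{strongly indistinguishable} if the component may also carry a coupon from $G^{\rm ev}$. Write $O(n,Y)$ for the $n$-framed unknot coloured by $Y$.

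\begin{theorem}\label{thm:detect}
Let $\Phi$ have pure codimension $c$, and let $Y,Y'\in\cI_\Phi\cap\cC_0$.
\begin{enumerate}
\item Let $\varphi$ be any complex function on the set of symplectic $\Gamma\in\Phi$ of codimension $c$. There is a modified trace $\mt$ on $\cI_\Phi$, independent of $Y$, such that
\[
F'_\mt\big(O(n,Y)\big)=n^{c/2}\sum_\Gamma\varphi(\Gamma)\,m_\Gamma(Y)+\text{lower powers of }n\ .
\]
\item If $Y,Y'$ are indistinguishable, then $\cyc_s(Y)=\cyc_s(Y')$. If they are strongly indistinguishable, then $\cyc(Y)=\cyc(Y')$.
\item Suppose that $c=2$, or that $Y$ and $Y'$ are gradable. Then the lower powers in {\upshape(1)} are absent, and both converses in {\upshape(2)} hold.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:residues}. It also yields a criterion without the hypotheses of (3), namely equality of the residues \eqref{eq:criterion}.

For example, the module $P_\mu$ of \cite{BGR} is supported on the plane spanned by the vectors $f_2^\pm-a^\pm f_1^--b^\pm f_1^+$, where $\mu=\left(\begin{smallmatrix}a^-&a^+\\b^-&b^+\end{smallmatrix}\right)$. The symplectic pairing of these two vectors is $1+\det\mu$. This explains the factor found there.

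\begin{corollary}\label{cor:curves}
Let $N=2$. There is one modified trace $\mt$ on $\cI^2$ such that two objects of $\cI^2\cap\cC_0$ are indistinguishable iff $F'_\mt(O(1,-))$ takes the same value on them. For every $d\ge2$, this number separates a family of indecomposable modules with equal composition factors, indexed by the irreducible curves of degree $d$ in a plane of $\mathbb P(\fh)$.
\end{corollary}

\begin{proof}
There are continuum many cones. So we can choose $\varphi$ with values linearly independent over $\mathbb Q$, and the first claim follows from Theorem~\ref{thm:detect}.

Let $\Gamma\subset v^\perp$ be the cone over an irreducible plane curve of degree $d$. If its general tangent space were Lagrangian, it would contain $v$, and the curve would be a line. So $\Gamma$ is symplectic.

For large $r$ depending only on $d$, the module $\C[\Gamma]_{\ge r}$ has a linear free resolution over $S$ \cite{EG}. A linear complex is of the form $\cK(Y_\Gamma)$ for a graded $G$-module $Y_\Gamma$. Putting the generators in even parity gives $\cyc(Y_\Gamma)=\Gamma$. The composition factors of $Y_\Gamma$ are given by the Betti numbers, which depend only on $d$ and $r$.

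The degree zero endomorphisms of $Y_\Gamma$ are those of $\C[\Gamma]_{\ge r}$. These are scalars, because that module is torsion-free of rank one over $\C[\Gamma]$. Hence $Y_\Gamma$ is indecomposable as a graded module, and so also as a module \cite{GG}.
\end{proof}

\subsection{The hypotheses are needed}

\begin{example}\label{ex:ungraded}
Part (3) fails for ungraded modules when $c=4$. Let $N=3$ and $V=\langle f_1^+,f_2^+,f_2^-,f_3^+\rangle$. For $s\in\C$ let $Y_s=\bigwedge V$, where $f_1^-$ acts as multiplication by $sf_2^+f_2^-f_3^+$ and $f_3^-$ acts by zero. An odd element of $\bigwedge V$ with non-zero linear part acts exactly. So $\cyc(Y_s)$ is an integer multiple of the isotropic plane $\langle f_1^-,f_3^-\rangle$. In particular $\cyc_s(Y_s)=0$, and only countably many cycles occur.

Pull back the projective trace of $\bigwedge V$ to $\cI_V$, using \cite[Prop.~2.11]{BGR} and Corollary~\ref{cor:extend}. On $Y_s$ it takes the top coefficient in $\bigwedge V$. The element $\Omega$ acts as $f_2^+f_2^-+sf_1^+f_2^+f_2^-f_3^+$, which has square zero. Hence $F'_\mt(O(n,Y_s))=2ns$, and all $Y_s$ are distinguished.
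\end{example}

\begin{example}\label{ex:quadric}
On ideals not defined by supports, even graded modules with the same cycle can be distinguished. Let $N=2$ and $Y=Y_{\bar0}\oplus Y_{\bar1}=\C^{2|2}$. Let $\fh$ act through an isomorphism $\fh\cong\Hom(Y_{\bar0},Y_{\bar1})$. Then $\End(Y)=\C$.

We claim that the left and right partial traces agree on $\End(Y\otimes Y)$. They are exchanged by conjugation with the super flip $\varpi$. Both are invariant under the reductive group $GL(Y_{\bar0})\times GL(Y_{\bar1})$, which acts on $\End(Y\otimes Y)$. So it suffices to show that an invariant $g$ with $\varpi g\varpi=-g$ is zero. By Schur's lemma, $g$ commutes with $\varpi$ on $Y_{\bar0}\otimes Y_{\bar0}$, so it vanishes there. This subspace generates $Y\otimes Y$, which proves the claim.

By \cite[Thm.~3.3.2]{GKP1} and Corollary~\ref{cor:extend}, the ideal generated by $Y$ thus has a modified trace with $\mt_Y(\id)=1$. The module $Y'=X_0^-\otimes Y^*$ lies in this ideal and has $\mt_{Y'}(\id)=-1$. Yet $Y$ and $Y'$ have the same composition factors. Both are supported on the quadric $\det=0$, with multiplicity $-1$.
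\end{example}

\section{Links coloured by a simple projective}\label{sec:odd}

For a framed link $J\subset S^3$, let $w(J)$ be the sum of all entries of its linking matrix. Let $\det J\ge0$ and $\sigma(J)$ be its determinant and signature.

\begin{proposition}\label{prop:odd}
If $J\ne\emptyset$ and all components are coloured by $X=X_1^+$, then
\[
F'_{\mt^P}(J)=2^{-N-1}\det(J)^N\,\beta^{-w(J)-2\sigma(J)}\ .
\]
\end{proposition}

\subsection{The braiding}

By (Q2), $\End(X\otimes X)=G^{\rm ev}$ is a commutative local algebra. By (Q3), the partial trace of $z\in G^{\rm ev}$ is
\begin{equation}\label{eq:ptr}
\ptr(z)=\beta^{-2}\textstyle\int z\cdot\id_X\ .
\end{equation}
The balancing axiom gives $c_{X,X}^2=\beta^2\exp(2\Omega)$, so $c_{X,X}=\pm\beta\exp(\Omega)$. The partial trace of $c_{X,X}$ is the twist $\beta^{-1}$, and this fixes the sign:
\begin{equation}\label{eq:braiding}
c_{X,X}=\beta\prod_j(1+f_j^+f_j^-)\ .
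\end{equation}

Let $A_n$ be the algebra with generators $u_1,\dots,u_{n-1}$ and relations
\[
u_r^2=0\ ,\qquad u_ru_{r\pm1}u_r=-u_r\ ,\qquad u_ru_s=u_su_r\quad(|r-s|>1)\ .
\]
This is the Temperley--Lieb algebra with loop value zero. As usual, $A_{n+1}$ is spanned by $A_n$ and $A_nu_nA_n$. Let $u_{j,r}\in\End(X^{\otimes n})$ be the action of $f_j^+f_j^-$ on the factor $X\otimes X$ in positions $r,r+1$.

\begin{lemma}
There is an algebra map $\phi\colon A_n^{\otimes N}\to\End(X^{\otimes n})$ which sends $u_r$ in the $j$th tensor factor to $u_{j,r}$.
\end{lemma}

\begin{proof}
It suffices to work on $X^{\otimes3}$. There the coassociator of \cite[Sec.~5.1.1]{BGR} acts on the third factor only. It therefore commutes with all $u_{j,1}$, and can be ignored when checking the relations.

On $X$ we have $\{f_j^+,f_k^-\}=\delta_{jk}$ and $\{f_j^\pm,f_k^\pm\}=0$. The operator $\pi=iK$ is an involution anticommuting with $\fh$. On $X\otimes X$, the element $f_j^\pm$ acts as $f_j^\pm\otimes1\pm\pi\otimes f_j^\pm$. Put
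\[
a^\pm_{j,1}=f_j^\pm\otimes1\otimes1\ ,\quad a^\pm_{j,2}=\pi\otimes f_j^\pm\otimes1\ ,\quad a^\pm_{j,3}=\pi\otimes\pi\otimes f_j^\pm\ .
\]
These satisfy the canonical anticommutation relations. We have $u_{j,r}=p_rq_r$, where $p_r=a^+_{j,r}+a^+_{j,r+1}$ and $q_r=a^-_{j,r}-a^-_{j,r+1}$. So operators with different $j$ commute.

For fixed $j$, the only non-zero anticommutators among $p_1,p_2,q_1,q_2$ are $\{p_1,q_2\}=1$ and $\{p_2,q_1\}=-1$. Hence
\[
p_1q_1p_2q_2p_1q_1=p_1q_1p_2q_1=-p_1q_1\ ,\qquad p_2q_2p_1q_1p_2q_2=-p_2q_2p_1q_2=-p_2q_2\ .\qedhere
\]
\end{proof}

\subsection{The Markov trace}

\begin{proof}[Proof of Proposition~\ref{prop:odd}]
Define $t_n=2^{N+1}\beta^{2(n-1)}\,\mt^P\circ\phi$ on $A_n^{\otimes N}$, so that $t_1(1)=1$. For $I\subset\{1,\dots,N\}$, let $u_n^I$ have $u_n$ in the factors indexed by $I$, and $1$ elsewhere. By \eqref{eq:ptr}, for $x,y\in A_n^{\otimes N}$,
\[
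t_{n+1}(x\,u_n^I\,y)=\begin{cases}t_n(xy)&;\ I=\{1,\dots,N\}\ ,\\0&;\ \text{otherwise}\ .\end{cases}
\]
These conditions determine the $t_n$. The case $N=1$ gives traces $\psi_n$ on $A_n$, with integer values on monomials. The functionals $\psi_n^{\otimes N}$ satisfy the same recursion as the $t_n$. Thus $t_n=\psi_n^{\otimes N}$.

Sending the $r$th braid generator to $1+u_r$, with inverse $1-u_r$, defines a representation $b\mapsto\bar b$ of the braid group in $A_n$. Let $b$ have exponent sum $w$, and let $J$ be its closure with the blackboard framing. Then $w=w(J)$, and \eqref{eq:braiding} gives
\begin{equation}\label{eq:Fbraid}
F'_{\mt^P}(J)=2^{-N-1}\beta^{\,w-2(n-1)}\,\psi_n(\bar b)^N\ .
\end{equation}

The number $i^{\,w+1-n}\psi_n(\bar b)$ is invariant under both Markov moves, and it is $1$ on the unknot. Since $i(1+u_r)-i^{-1}(1-u_r)=2i$, it satisfies the Conway skein relation with parameter $2i$. So it equals $\nabla_J(2i)$. In terms of a Seifert matrix $\mathsf V$ \cite[Ch.~8]{Li},
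\[
\nabla_J(2i)=\det\big(-i(\mathsf V+\mathsf V^t)\big)=i^{-\sigma(J)}\det J\ .
\]
Hence $\psi_n(\bar b)=i^e\det J$, where $e=n-1-w-\sigma(J)$. If $\det J\ne0$ then $e$ is even, because $\psi_n(\bar b)$ is real. In that case $i^{eN}=\beta^{2e}$.

Substituting in \eqref{eq:Fbraid} proves the formula for the blackboard framing. Raising one framing by $1$ multiplies both sides by $\beta^{-1}$.
\end{proof}

\section{Computation of the manifold invariant}\label{sec:surgery}

Fix a surgery link $L$ with $\ell$ components and linking matrix $B$.

\subsection{Decomposition by cohomology classes}

A class $s\in H^1(S^3\setminus(L\cup T);\Z_2)$ assigns a degree to each component, namely its value on the meridian. Define $L'_s$ as in \eqref{eq:def}, but use $\Lambda_a$ on each surgery component of degree $a$, and the colour $e_aY_i$ on each $T_i$ of degree $a$. Then $L'_\mt(M,T)=\sum_sL'_s$.

By (Q2), a loop coloured by $X_0^-$ can be unlinked and unknotted at the cost of signs. Thus:
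\begin{equation}\label{eq:sign}
\text{adding a loop $\gamma$ coloured by $X_0^-$ multiplies $L'_s$ by }-(-1)^{s(\gamma)}\ .
\end{equation}
We identify $H^1(M\setminus T;\Z_2)$ with the set of those $s$ which vanish on the framing curves of $L$.

\begin{lemma}\label{lem:refine}
We have $L'_s=0$ unless $s\in H^1(M\setminus T;\Z_2)$. For $\omega$ in this group, $L'_\omega$ depends only on $(M,T,\omega)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the framing curve of a surgery component of degree $a$. Parallel copies correspond to multiplication in $\cL$. So adding $\gamma$ replaces $\Lambda_a$ by $\Lambda_a\cdot\chi_{X_0^-}$. Since $\Lambda$ is an integral, $\Lambda\cdot\chi_{X_0^-}=\dim(X_0^-)\Lambda=-\Lambda$. Multiplication by $\chi_{X_0^-}$ preserves degrees, so $\Lambda_a\cdot\chi_{X_0^-}=-\Lambda_a$. Comparing with \eqref{eq:sign} gives $L'_s=(-1)^{s(\gamma)}L'_s$, which proves the first claim.

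For any knot $\gamma\subset M\setminus T$ coloured by $X_0^-$, we now have
\[
L'_\mt(M,T\cup\gamma)=-\sum_\omega(-1)^{\omega(\gamma)}L'_\omega\ .
\]
The left side is a topological invariant, and every class in $H_1(M\setminus T;\Z_2)$ is represented by a knot. Fourier inversion gives the second claim.
\end{proof}

\subsection{The zero class}

\begin{lemma}\label{lem:zero}
$L'_0=\mt_{Y_1}\big(g_1z(M,T_1)\big)\prod_{i\ge2}d_i(0)$.
\end{lemma}

\begin{proof}
Cut $T_1$. By Lemma~\ref{lem:factors} and \eqref{eq:sign}, each other $T_i$ can be removed at the cost of the factor $d_i(0)$. Let $\widehat B$ be the linking matrix of $L\cup T_1$, and use a diagram with the blackboard framing.

All strands lie in $\cC_0$. By (Q1), we may evaluate the diagram in super vector spaces after inserting one operator at each crossing. At a crossing of sign $\epsilon$ between components $r$ and $s$, this operator is $\exp(2\epsilon\sum_jf^+_{j,r}f^-_{j,s})$. Here the second index names the component acted on, and the order of $r,s$ is fixed by which strand passes over. These operators lie in the supercommutative algebra $G^{\otimes(\ell+1)}$. Their product is therefore
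\[
\prod_{j=1}^N\exp\Big(2\sum_{r,s}\widehat B_{rs}\,f^+_{j,r}f^-_{j,s}\Big)\ .
\]

By (Q4), each surgery component extracts $2^{-N}\beta^{-2}$ times the coefficient of $\TOP$ in its tensor factor. Only even elements survive, so no Koszul signs occur. For a set $I$ of components, the coefficient of $\prod_{r\in I}f^+_{j,r}f^-_{j,r}$ in the $j$th exponential is the principal minor of $2\widehat B$ indexed by $I$. Every term has equally many $f_j^+$ and $f_j^-$, so no unpaired generator remains on $T_1$. The cut diagram, including the normalisation in \eqref{eq:def}, thus acts on $Y_1$ by $g_1$ times
\begin{equation}\label{eq:gauss}
\beta^{2\sigma(B)-2\ell}\prod_j\big(\det B+2\det\widehat B\;f_j^+f_j^-\big)\ \in G^{\rm ev}\ .
\end{equation}

Let $b_-$ be the number of negative eigenvalues of $B$. Then $\ell-\sigma(B)=2b_-+b_1(M)$, so the prefactor is $(-1)^{Nb_-}\beta^{-2b_1(M)}$. After a unimodular change of basis, $B=B'\oplus0$ with $(-1)^{b_-}\det B'=|\Tors H_1(M)|$.

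If $b_1(M)=0$, then $\det\widehat B=\lambda\det B$, by the surgery formula for linking numbers. If $b_1(M)=1$, then $\det B=0$ and $\det\widehat B=-k^2\det B'$. If $b_1(M)\ge2$, both determinants vanish. As $(-1)^N\beta^{-2}=\beta^2$, the element \eqref{eq:gauss} equals $z(M,T_1)$ in every case.
\end{proof}

\subsection{The non-zero classes}

Let $\omega\ne0$. Then some component of $L\cup T$ has degree $1$. Sliding it over a surgery component changes the degree of the latter by $1$, and leaves all other degrees unchanged. By Lemma~\ref{lem:refine}, we may therefore assume that \emph{all surgery components have degree $1$}. Put $J=L\cup T_\omega$, a non-empty link.

\begin{lemma}\label{lem:classical}
We have $\tau(\omega)=2^{-\ell-1}\det J$ and $\rho(\omega)=w(J)+2\sigma(J)-2\sigma(B)$.
\end{lemma}

\begin{proof}
Let $E$ be the exterior of $J$, on which $\omega$ sends every meridian to $1$. Then $H_0(E;\Z_\omega)=\Z_2$. Fox calculus on a Wirtinger presentation shows that $H_1(E;\Z_\omega)$ is presented by the Alexander matrix at $-1$ with one column deleted. So this group has order $\det J$, and it is infinite if $\det J=0$. Since $E$ retracts to a $2$-complex of Euler characteristic zero, $H_2$ is free of the same rank as $H_1$. Thus $E$ has torsion $\frac12\det J$.

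Up to homotopy, $M\setminus T_\omega$ is obtained by gluing $\ell$ solid tori to $E$. Their cores have monodromy $-1$, so the only homology of each is $H_0=\Z_2$. Each boundary torus has $H_0=H_1=\Z_2$ and $H_2=0$. By the Mayer--Vietoris sequence, every solid torus multiplies the torsion by $\frac12$. This proves the first formula.

Let $W$ be $D^4$ with $2$-handles attached along $L$. Let $\Sigma$ be the union of a pushed-in connected Seifert surface of $J$ and the cores of the handles. Then $\sigma(W)=\sigma(B)$ and $\Sigma\cdot\Sigma=w(J)$. The double branched cover $\widetilde D$ of $D^4$ has signature $\sigma(J)$ \cite{KT}. It extends over the handles, because $\omega$ vanishes on the framing curves of $L$.

The deck involution splits $H_2(\widetilde W;\mathbb Q)$ orthogonally. The invariant part has signature $\sigma(W)$. The manifold $\widetilde W$ is obtained from $\widetilde D$ by attaching $2$-handles whose cores are fixed. So the anti-invariant part is that of $H_2(\widetilde D;\mathbb Q)$, which is this whole space. Hence $\sigma(\widetilde W)=\sigma(B)+\sigma(J)$, and the second formula follows.
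\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:refine} and~\ref{lem:zero}, it remains to compute $L'_\omega$ for $\omega\ne0$. Expand each $\Lambda_1$ as in (Q4). Then every component of $J$ has a projective colour. Cutting one of them replaces $\mt$ by $\kappa\,\mt^P$.

Reduce all colours to simple ones. For the uncut components this is Lemma~\ref{lem:factors}. For the cut one it follows from the semisimplicity of $\cC_1$. Replace each component coloured by $X_a^-$ by two parallel ones coloured by $X_a^+$ and $X_0^-$. Then remove all loops coloured by $X_0^-$, using \eqref{eq:sign}.

Each $T_i$ yields the factor $d_i(\omega)$. Each surgery component yields $2^{-N-1}(1+1)=2^{-N}$, since $\omega$ vanishes on its framing curve. What remains is $J$ coloured by $X_1^+$. By Proposition~\ref{prop:odd},
\[
L'_\omega=\kappa\,\beta^{2\sigma(B)}\,2^{-N\ell}\cdot2^{-N-1}\det(J)^N\beta^{-w(J)-2\sigma(J)}\prod_id_i(\omega)\ .
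\]
By Lemma~\ref{lem:classical}, this is $\frac\kappa2\,\beta^{-\rho(\omega)}\tau(\omega)^N\prod_id_i(\omega)$.
\end{proof}

\section{Modified traces as residues}\label{sec:residues}

We keep the notation of Section~\ref{sec:objects}.

\subsection{The local trace}

Let $\Gamma\in\Phi$ be irreducible of codimension $c$, and let $(R,\fm)$ be the local ring of $\fh$ along $\Gamma$. Choose a system of parameters $\zeta_1,\dots,\zeta_c$. Let
\[
\check C=\bigotimes_i\big(R\oplus R[\zeta_i^{-1}]\,\theta_i\big)
\]
be the \v Cech complex, with odd generators $\theta_i$ and differential $\sum_i\theta_i$. Its only cohomology is $H_\Gamma:=H^c_\fm(R)$.

In this subsection and in Section~\ref{sec:leading}, a \emph{complex} is a $2$-periodic complex $(E,D)$ of finite free $R$-modules with cohomology of finite length. Each $E[\zeta_i^{-1}]$ is contractible. So the projection $\check C\otimes E\to E$ is a quasi-isomorphism.

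Given an even cocycle $a\in E$ and a chain map $b\colon E\to R$, lift the class of $a$ to $\check C\otimes E$ and apply $1\otimes b$. This gives an element $\{b,a\}\in H_\Gamma$. It is independent of the $\zeta_i$, since $\check C\otimes-$ computes local cohomology. By naturality,
\begin{equation}\label{eq:balanced}
\{b\phi,a\}=\{b,\phi a\}\qquad\text{for chain maps }\phi\ .
\end{equation}

For a chain endomorphism $g$ of $E$, apply this to the complex $\End_R(E)$ and set
\[
\Tr_E(g)=\{\str,g\}\ .
\]
This depends only on the homotopy class of $g$. It is cyclic, by \eqref{eq:balanced} applied to the two maps out of $\Hom_R(E,E')$ given by composition. It is compatible with partial traces, by \eqref{eq:balanced} applied to the partial supertrace.

Let $h_i$ be a contracting homotopy of $E[\zeta_i^{-1}]$. Then $\prod_i(1+\theta_ih_i)\,g$ is a cocycle lifting $g$. So, with a sign depending only on $c$,
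\begin{equation}\label{eq:residue}
\Tr_E(g)=\pm\big[\str(h_1\cdots h_c\,g)\big]\ \in H_\Gamma\ .
\end{equation}

For $Y\in\cI_\Phi\cap\cC_0$ and $g\in\End(Y)$, let $\Tr^\Gamma_Y(g)$ be this trace on the localisation of $\cK(Y)$. Put
\[
\Tr_Y(g)=\sum_\Gamma\Tr_Y^\Gamma(g)\ \in\ \bigoplus_\Gamma H_\Gamma\ .
\]

\subsection{Passing to an arbitrary trace}

\begin{lemma}\label{lem:all}
The modified traces on $\cI_\Phi$ are the extensions by zero of the maps $\varphi\circ\Tr$, for linear functionals $\varphi$ on $\bigoplus_\Gamma H_\Gamma$.
\end{lemma}

\begin{proof}
Each $\varphi\circ\Tr$ is a modified trace, by the above and Corollary~\ref{cor:extend}. Conversely, let $\mt$ be a modified trace. As $\cI_\Phi$ is closed under direct sums, it suffices to show that $\Tr_Y(g)=0$ implies $\mt_Y(g)=0$.

For $A\in\cI_\Phi\cap\cC_0$ and morphisms $a\colon\one\to A$, $b\colon A\to\one$, put $\langle b,a\rangle=\mt_A(ab)$. This satisfies the analogue of \eqref{eq:balanced}. By Proposition~\ref{prop:vanish}, it vanishes if $a$ or $b$ factors through a projective. Now take $A=Y\otimes Y^*$, $a=g$ and $b=\str$. The partial trace property gives $\mt_Y(g)=\langle b,a\rangle$.

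Choose a complete intersection $Z\in\Phi$ containing $\supp A$, with homogeneous equations $\zeta_1,\dots,\zeta_c$. Form the \v Cech complex $\check C$ over $S$. It is the increasing union of the Koszul complexes $K_k=\bigotimes_i(S\oplus\zeta_i^{-k}S\theta_i)$. Its cohomology $H^c_Z(S)$ is a union of shifted copies of the modules $S/(\zeta_1^k,\dots,\zeta_c^k)$. These have no embedded primes. So $H_Z^c(S)$ injects into $\bigoplus_\Gamma H_\Gamma$, and the class $\{b,a\}$ already vanishes in $H^c_Z(S)$.

Regard these complexes as dg $S$-modules graded by $\Z\times\Z_2$. The $x_a$ have degree $(1,\bar0)$, while the $\theta_i$ and the differentials have degree $(1,\bar1)$. By the BGG correspondence \cite{BGG}, in the dg form of \cite[Sec.~7]{ABIM}, $\cK$ extends to a fully faithful exact functor from $D^b(\cC_0)$ to the derived category of such modules. (By d\'evissage, this amounts to the identity $H(\cK(Y))=\operatorname{Ext}^*_G(\C,Y)$ given by the Koszul resolution.) Its image contains all shifts of $S$. Hence $K_k\simeq\cK(A_k)$ for some $A_k\in D^b(\cC_0)$.

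A composition series of $A$ shows that $\cK(A)$ is finite semifree. So the composite
\[
\cK(A)\xleftarrow{\ \sim\ }\check C\otimes\cK(A)\xrightarrow{1\otimes b}\check C
\]
is represented by a chain map $\phi$. It lifts $b$ up to homotopy, and $\phi(a)$ is a boundary. For large $k$, the map $\phi$ lands in $K_k$ and $\phi(a)$ is a boundary there. In $D^b(\cC_0)$ we thus obtain $\phi\colon A\to A_k$ and $b'\colon A_k\to\one$ with $b=b'\phi$ and $\phi a=0$.

The quotient of $D^b(\cC_0)$ by perfect complexes is the stable module category \cite{Ri}. There $A_k$ becomes isomorphic to a module $A'$. The functor $\cK$ sends perfect complexes to complexes with cohomology supported at $0$. So $\supp A'\subset Z$, and $A'\in\cI_\Phi$. The two identities hold modulo maps through projectives. Therefore $\langle b,a\rangle=\langle b',\phi a\rangle=0$.
\end{proof}

\subsection{Traces of central elements}\label{sec:leading}

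Let $\eta_1,\dots,\eta_c$ generate $\fm$. For $z\in\bigwedge^c\fh$ put
\[
\gamma_\Gamma(z)=\Big[\frac{\langle z,\,d\eta_1\wedge\dots\wedge d\eta_c\rangle}{\eta_1\cdots\eta_c}\Big]\ \in H_\Gamma\ .
\]
This class is non-zero iff its numerator is not in $\fm$.

\begin{lemma}\label{lem:cycle}
Let $z\in\bigwedge^k\fh$ with $k$ even, and let $Y\in\cI_\Phi\cap\cC_0$.
\begin{enumerate}
\item If $k>c$, then $\Tr^\Gamma_Y(z)=0$.
\item If $k=c$, then $\Tr_Y^\Gamma(z)=\pm m_\Gamma(Y)\gamma_\Gamma(z)$, with a sign depending only on $c$.
\item If $k<c$, and $Y$ is gradable or $c=2$, then $\Tr_Y^\Gamma(z)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $z=f_{a_1}\cdots f_{a_k}$. For a complex $E$ with a basis, put $z_E=\partial_{a_1}D\cdots\partial_{a_k}D$, where $\partial_a=\partial/\partial x_a$ acts on matrix entries. On $\cK(Y)$ this is the action of $z$. Differentiating $D^2=0$ shows that $z_E$ is a chain map. Differentiating $D'\phi=\phi D$ shows that it commutes with chain maps up to homotopy. By cyclicity, $\Tr_E(z_E)$ is therefore a homotopy invariant of $E$.

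\smallskip
\noindent\emph{Parts 1 and 2.} Let $E$ be the localisation of $\cK(Y)$. Map a free module $F_0$ onto $H(E)$ by choosing cocycles, and take the cone. Its cohomology is the first syzygy of $H(E)$. Repeating this, we reach an acyclic complex after $c+1$ steps, since $R$ is regular of dimension $c$. So $E$ is homotopy equivalent to a complex $F=F_0\oplus\dots\oplus F_c$ with differential $D=d+d'$. Here $(F,d)$ is a free resolution of $H(E)$, and $d'$ lowers the index by at least $2$.

Over $R[\zeta_i^{-1}]$, choose a contraction $k_i$ of $(F,d)$ which raises the index by $1$. Then $[D,k_i]=1+n_i$, where $n_i$ commutes with $D$ and lowers the index. So $h_i=k_i(1+n_i)^{-1}$ is a contraction of $(F,D)$ with leading term $k_i$.

The operator $h_1\cdots h_cz_F$ raises the index by at most $c-k$. For $k>c$ its supertrace is zero, and \eqref{eq:residue} gives (1). For $k=c$ only the leading terms contribute, so we may replace $D$ by $d$.

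We are reduced to free resolutions of modules of finite length. A parity shift changes the sign of the trace. For a short exact sequence of modules, the horseshoe lemma makes $d$ and $z_F$ block triangular. The construction above, applied to diagonal contractions, gives block triangular $h_i$. So the trace is additive, and it equals $m_\Gamma(Y)$ times its value on the Koszul complex of $R/\fm$.

That complex is $R\otimes\bigwedge(\xi_1,\dots,\xi_c)$ with $D=\sum_i\eta_i\xi_i$. We can take $h_i=\eta_i^{-1}\partial/\partial\xi_i$, and $z$ acts as $\langle z,d\eta_1\wedge\dots\wedge d\eta_c\rangle\,\xi_1\cdots\xi_c$. Now \eqref{eq:residue} gives $\pm\gamma_\Gamma(z)$, which proves (2).

\smallskip
\noindent\emph{Part 3.} If $Y$ is graded, the $h_i$ can be chosen of degree $-1$. Then $h_1\cdots h_cz$ has degree $k-c\ne0$, so its supertrace vanishes.

If $c=2$, then $z=1$. Replacing $h_i$ by $h_iDh_i$, we may assume $h_i^2=0$, and hence $h_iDh_i=h_i$. Then $[D,(h_1h_2)^2]=h_2h_1h_2-h_1h_2h_1$. Multiply by $D$ and take supertraces. Since $D^2=0$, this gives
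\[
0=-\str(h_2Dh_2h_1)+\str(h_1Dh_1h_2)=-\str(h_2h_1)+\str(h_1h_2)=2\str(h_1h_2)\ .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detect}]
Apply Corollary~\ref{cor:nonproj}, taking the component coloured by $Y$ as $T_1$. The invariant depends on $Y$ only through $\mt_Y(g\exp(2\lambda\Omega))$, where $g$ is the coupon. Conversely, the framed unknots give $\mt_Y(g\exp(2n\Omega))$ for all $n\in\Z$, and so they determine every $\mt_Y(g\Omega^k)$.

By Lemma~\ref{lem:all}, the objects $Y,Y'$ are therefore indistinguishable iff
\begin{equation}\label{eq:criterion}
\Tr^\Gamma_Y(z)=\Tr^\Gamma_{Y'}(z)\qquad\text{for all }\Gamma
\end{equation}
and all powers $z$ of $\Omega$. They are strongly indistinguishable iff \eqref{eq:criterion} holds for all $z\in G^{\rm ev}$.

The $d\eta_i$ form a basis of the conormal space of $\Gamma$ at a general point. So $\gamma_\Gamma(z)\ne0$ for some $z$. Up to sign, $\Omega$ is the bivector inverse to the symplectic form. The numerator of $\gamma_\Gamma(\Omega^{c/2})$ is thus a non-zero multiple of the Pfaffian of this bivector on the conormal space. Hence $\gamma_\Gamma(\Omega^{c/2})\ne0$ iff $\Gamma$ is symplectic.

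Parts (2) and (3) now follow from Lemma~\ref{lem:cycle}. For (1), the classes $\gamma_\Gamma(\Omega^{c/2})$ with $\Gamma$ symplectic are non-zero and lie in different summands. So a linear functional can take arbitrary prescribed values on them. By Lemma~\ref{lem:cycle}, the resulting trace of $\exp(2n\Omega)$ has the stated form once these values are suitably scaled.
\end{proof}

\end{document}
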